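\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\a{\alpha}
\def\o{\omega}
\def\f{\varphi}
\def\sR{{\mathcal R}}
\def\sT{{\mathcal T}}
\def\sbs{\subset}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{A characterization of Valdivia compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification:}
Primary: 54D30, 22C05. Secondary: 54C15, 55M20.}


\keywords{Valdivia compact space, retract, semisimple compact group,
equivariant map}

\begin{abstract}
We characterize the compact groups which are Valdivia compact. The criterion
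involves the characters of the identity component and the profinite
fundamental group of its commutator subgroup. A group which fails it is not
even homotopy dominated by a space from the class $\sR$ generated by
retractions. In contrast with the Abelian case, cohomology does not decide the
matter: in every uncountable weight there is a compact connected group which
is not Valdivia compact but has the cohomology ring of a product of Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

A compact space is {\em Valdivia compact} if it has a copy in a Tikhonov cube
in which the points with countable support are dense. Products of compact
metric spaces are the basic examples; see \cite{Kalenda} for a survey. Every
Valdivia compact space belongs to the class $\sR$, which is generated from the
compact metric spaces by taking limits of continuous transfinite inverse
sequences with right-invertible bonding maps (see \cite{KU}). Here and below,
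maps are continuous and spaces are Hausdorff. A space $X$ is {\em homotopy
dominated} by $Y$ if some composition $X\to Y\to X$ is homotopic to the
identity.

Kubi\'s and Uspenskij \cite{KU} found a compact connected Abelian group of
weight $\o_1$ outside $\sR$. Their obstruction lies in the first \v Cech
cohomology group. Kubi\'s \cite{K} then showed that for a compact Abelian
group the following are equivalent: it is Valdivia compact; it is a retract of
a space from $\sR$; the first integral cohomology group of its identity
component is a direct sum of countable groups. For arbitrary compact groups,
Chigogidze \cite{C} proved that being Valdivia compact, being a retract of a
Valdivia compact space, and being homeomorphic to a product of compact metric
spaces are the same thing. His theorem does not cover the class $\sR$, and it
does not say which groups have these properties.

We deal with both points in Theorem~\ref{main}. The commutator subgroup of the
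identity component of a compact group $G$ has the form $S/D$, where $S$ is a
product of simply connected simple Lie groups and $D$ is central. We prove
that $G$ is Valdivia compact if and only if the character group of its
identity component is a direct sum of countable groups and $D$ is a product of
metrizable groups whose projections are realized by equivariant self-maps of
$S$. If this fails, no space from $\sR$ homotopy dominates $G$. In particular,
every compact group in $\sR$ is Valdivia compact.

The condition on $D$ always holds when the simple factors of $S$ are
isomorphic to each other (Corollary~\ref{one}). With two kinds of factors it
can fail, and cohomology may be unable to see the failure. In
Theorem~\ref{example} we construct a group $S/D$ outside $\sR$ whose
cohomology ring, with any coefficients, is that of a product of compact Lie
groups. Thus no condition on cohomology groups or rings extends the criterion
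of \cite{K} to all compact groups.

Our criterion is not purely algebraic, since it refers to the existence of
equivariant maps, and we do not determine in general when such maps exist.
Theorem~\ref{hard} shows that this ingredient cannot be avoided. Any
description of the Valdivia compact groups also decides, for every two simply
connected simple compact Lie groups with a common central subgroup of prime
order, whether the first admits an equivariant map to the second.

The idea of applying a continuous functor to the spaces from $\sR$ is taken
from \cite{KU}, and its refinement to direct sums from \cite{K}. Splitting a
group along homomorphisms with continuous sections is the method of \cite{C}.
What we add in Section~2 is a functor which is fine enough for the sections to
be reconstructed from its value.

\section{Proof of the main theorem}

Let $\sT$ be a set of representatives for the isomorphism classes of simply
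connected compact Lie groups with simple Lie algebra. This set is countable.
The center $Z_T$ of each $T\in\sT$ is finite. Pontryagin duals are marked by a
star, and cohomology is \v Cech cohomology.

Let $G$ be a compact group, $G^0$ its identity component, and $Q$ the
commutator subgroup of $G^0$. We use two facts from the structure theory
\cite[Theorems 9.2, 9.19, 9.39 and Corollary 10.37]{HM}. First, $Q$ is closed
and there is a homeomorphism
\begin{equation}\label{split}
G\approx (G/G^0)\times (G^0/Q)\times Q.
\end{equation}
Second, $Q\cong S/D$, where $S=\prod_{i\in I}S_i$, $S_i\in\sT$, and $D$ is a
closed subgroup of $\prod Z_{S_i}$. Let $\f_i:D\to Z_{S_i}$ be the coordinate
homomorphisms. For $J\sbs I$ let $p_J:S\to S_J=\prod_{i\in J}S_i$ be the
projection, and put $Q_J=S_J/p_J(D)$. Since $D$ is compact, directed unions of
sets $J$ correspond to inverse limits of the groups $Q_J$.

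We say that a continuous homomorphism $\f:D\to Z_T$ is {\em realizable in $T$}
if there is a map $f:S\to T$ such that
$$
f(dx)=\f(d)f(x)\qquad(d\in D,\ x\in S).
$$
Maps into $T$ can be multiplied and inverted pointwise, so these homomorphisms
form a group. A continuous endomorphism $\pi$ of $D$ is {\em realizable} if
there is a map $f:S\to S$ with $f(dx)=\pi(d)f(x)$. This means that $\f_i\pi$
is realizable in $S_i$ for every $i$. In that case $\f\pi$ is realizable in
$T$ whenever $\f$ is.

A {\em realizable decomposition} of $D$ is a representation $D=\prod_\a D_\a$
as a topological direct product of metrizable closed subgroups for which all
the projections $\pi_\a:D\to D_\a\sbs D$ are realizable. Dually, $D^*$ is then
a direct sum of countable subgroups, with projections $a\mapsto a\pi_\a$.

\begin{thm}[Main Theorem]\label{main}
For every compact group $G$ the following are equivalent:
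\begin{enumerate}
\item $G$ is homeomorphic to a product of compact metrizable groups;
\item $G$ is Valdivia compact;
\item $G$ belongs to $\sR$;
\item $G$ is homotopy dominated by a space from $\sR$;
\item $(G^0/Q)^*$ is a direct sum of countable groups, and $D$ has a
realizable decomposition.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is due to Chigogidze, and the Abelian case of
the theorem is essentially that of Kubi\'s. The proof rests on three
propositions. The first is a version of the argument of \cite{K} for modules.

\begin{prop}\label{functor}
Let $\Lambda$ be a countable ring, and let $M$ be a homotopy invariant
contravariant functor from compact spaces to $\Lambda$-modules. Suppose that
$M$ takes inverse limits to direct limits and metrizable spaces to countable
modules. If a compact space $X$ is homotopy dominated by a space from $\sR$,
then $M(X)$ is a direct sum of countable modules.
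\end{prop}

\begin{proof}
By Kaplansky's theorem \cite[Theorem 1]{Kap}, the class of direct sums of
countably generated modules is closed under direct summands. So we may assume
that $X\in\sR$. It suffices to show that the conclusion passes from the terms
$X_\xi$ of a continuous sequence with right-invertible bonding maps to its
limit $X$. The modules $M(X_\xi)$ form a continuous increasing chain with
union $M(X)$, and $M(X_{\xi+1})=M(X_\xi)\oplus N_\xi$ for some $N_\xi$. Hence
$M(X)=M(X_0)\oplus\bigoplus_\xi N_\xi$, and Kaplansky's theorem applies to
each $N_\xi$.
\end{proof}

\begin{prop}\label{nec}
If $Q=S/D$ is homotopy dominated by a space from $\sR$, then $D$ has a
realizable decomposition.
\end{prop}

\begin{proof}
For $T\in\sT$ let $\iota_T\in H^1(T/Z_T,Z_T)$ be the class of the covering
$T\to T/Z_T$. For a compact space $X$ put
$$
P_T(X)=\{f^*\iota_T: f\text{ is a map from $X$ to }T/Z_T\}\sbs H^1(X,Z_T).
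$$
This is a subgroup, because the pointwise product of maps $f$ and $g$ pulls
$\iota_T$ back to $f^*\iota_T+g^*\iota_T$. Cohomology with countable
coefficients satisfies the hypotheses of Proposition~\ref{functor}. So does
the subfunctor $P_T$, since a map from an inverse limit of compact spaces to a
polyhedron factors, up to homotopy, through a term of the system. Put
$$
M(X)=H^1(X,\Q/\Z)\oplus\bigoplus_{T\in\sT}P_T(X).
$$
Consider the following natural operators on $M(X)$: the projections onto the
displayed summands, and, for each $T$ and each homomorphism
$\chi:Z_T\to\Q/\Z$, the operator which is $\chi_*:P_T(X)\to H^1(X,\Q/\Z)$ on
$P_T(X)$ and zero on the other summands. They make $M(X)$ a module over a free
ring with countably many generators. By Proposition~\ref{functor},
$M(Q)=\bigoplus_\a M_\a$ for some countable submodules $M_\a$.

We now identify $M(Q)$. For finite $J$ the fundamental group of $Q_J$ is
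$p_J(D)$. Passing to the limit, we see that for every discrete Abelian group
$Z$ the group $H^1(Q,Z)$ is the group $\Hom(D,Z)$ of continuous homomorphisms.
A homomorphism $\f$ corresponds to the principal $Z$-bundle $S\times_\f Z$
over $Q$. Thus $H^1(Q,\Q/\Z)=D^*$. Further, $\f\in P_T(Q)$ if and only if
there is a $Z_T$-equivariant map $S\times_\f Z_T\to T$, that is, if and only
if $\f$ is realizable in $T$.

The groups $A_\a=M_\a\cap D^*$ are countable, and $D^*=\bigoplus A_\a$. Let
$D=\prod D_\a$ be the dual decomposition, with projections $\pi_\a$. Every
$\f\in P_T(Q)$ is a finite sum of elements $\psi_\a\in M_\a\cap P_T(Q)$. For
each $\chi:Z_T\to\Q/\Z$ we have $\chi\f=\sum\chi\psi_\a$ and
$\chi\psi_\a\in A_\a$, whence $\chi\psi_\a=\chi\f\pi_\a$. It follows that
$\f\pi_\a=\psi_\a$ is realizable in $T$. Applying this to the homomorphisms
$\f_i$, we see that $\pi_\a$ is realizable.
\end{proof}

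\begin{prop}\label{suf}
If $D$ has a realizable decomposition, then $Q=S/D$ is homeomorphic to a
product of compact metrizable groups.
\end{prop}

\begin{proof}
For $i\in I$ let $\Delta(i)$ be the set of all $\a$ such that $\f_i\pi_\a$ is
non-trivial. It is finite by continuity. Choose maps $f_{i\a}:S\to S_i$
realizing $\f_i\pi_\a$. Since $D_\a$ is metrizable, for fixed $\a$ there are
only countably many different pairs $(S_i,\f_i\pi_\a)$, and we choose equal
maps for equal pairs. A map from $S$ to a metric space depends on countably
many coordinates. Hence there is a countable set $J(\a)\sbs I$ such that all
the maps $f_{i\a}$, $i\in I$, depend only on the coordinates in $J(\a)$.

Call $J\sbs I$ {\em saturated} if $J(\a)\sbs J$ for every $\a$ in the set
$\Delta=\bigcup_{i\in J}\Delta(i)$. We claim that then $Q\to Q_J$ is
right-invertible. Let $\pi_\Delta$ be the projection of $D$ onto
$\prod_{\a\in\Delta}D_\a$. Define $r:S\to S$ by
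$$
r(x)_i=x_i\quad(i\in J),\qquad
r(x)_i=\prod_{\a\in\Delta\cap\Delta(i)}f_{i\a}(x)\quad(i\notin J),
$$
with the factors taken in any fixed order. For $i\in J$ we have
$\f_i\pi_\Delta=\f_i$. For every $i$ the homomorphism $\f_i\pi_\Delta$ is the
product of the $\f_i\pi_\a$ over $\a\in\Delta\cap\Delta(i)$. Therefore
$r(dx)=\pi_\Delta(d)r(x)$. As $J$ is saturated, $r=gp_J$ for a map
$g:S_J\to S$. The map $g$ is a right inverse of $p_J$ and sends cosets of
$p_J(D)$ into cosets of $D$. This proves the claim.

Unions of saturated sets are saturated, and each $i$ lies in a countable
saturated set. So there is a continuous increasing chain
$(J_\xi)_{\xi\le\kappa}$ of saturated sets with $J_0=\emptyset$, $J_\kappa=I$
and all the differences $J_{\xi+1}\setminus J_\xi$ countable. By the claim,
each homomorphism $Q_{J_{\xi+1}}\to Q_{J_\xi}$ has a continuous section
$s_\xi$. Its kernel $N_\xi$ is a quotient of $S_{J_{\xi+1}\setminus J_\xi}$,
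hence metrizable. Write $x_\xi$ for the image of $x\in Q$ in $Q_{J_\xi}$, and
consider the map
$$
Q\to\prod_{\xi<\kappa}N_\xi,\qquad
x\mapsto\bigl(s_\xi(x_\xi)^{-1}x_{\xi+1}\bigr)_{\xi<\kappa}.
$$
Each point $(y_\xi)$ has exactly one preimage, which is found by the recursion
$x_{\xi+1}=s_\xi(x_\xi)y_\xi$, with inverse limits at limit stages. By
compactness the map is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ were recalled in Section~1,
and $(3)\Rightarrow(4)$ is trivial. Assume (4). By \eqref{split}, the spaces
$G^0/Q$ and $Q$ are retracts of $G$, so they are also homotopy dominated by a
space from $\sR$. The dual of the compact connected Abelian group $G^0/Q$ is
isomorphic to $H^1(G^0/Q,\Z)$ (see \cite{KU}). Thus (5) follows from
Propositions~\ref{functor} and~\ref{nec}.

Assume (5). Then $G^0/Q$ is a product of compact metrizable groups by duality,
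and $Q$ is homeomorphic to such a product by Proposition~\ref{suf}. The
totally disconnected group $G/G^0$ is finite or homeomorphic to a power of
$\Z/2\Z$ \cite[Theorem 9.15]{HR}. Now \eqref{split} gives (1).
\end{proof}

\begin{corol}
A compact group which is homotopy equivalent to a Valdivia compact space is
Valdivia compact. If a compact group $G$ is not Valdivia compact, then
$G\times X\notin\sR$ for every non-empty compact space $X$. \qed
\end{corol}

\begin{corol}\label{one}
Suppose that all the factors $S_i$ are equal to one group $T$. Then $Q$ is
Valdivia compact, whatever the subgroup $D$. Hence $G$ is Valdivia compact if
and only if $(G^0/Q)^*$ is a direct sum of countable groups.
\end{corol}

\begin{proof}
We find a realizable decomposition. Let $A=D^*$, and let $P\sbs\Hom(D,Z_T)$ be
the group of homomorphisms realizable in $T$. If $Z_T$ is cyclic, then
$\Hom(D,Z_T)\cong A$ is generated by the $\f_i$ and so equals $P$. Thus every
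continuous endomorphism of $D$ is realizable. It remains to note that $A$ has
finite exponent and is therefore a direct sum of cyclic groups.

Otherwise $T=\Spin(4k)$ and $Z_T=\F_2^2$. An outer automorphism of $T$
interchanges two non-zero elements of the center, and we choose coordinates in
which it acts by $(x,y)\mapsto(x,x+y)$. Then $A$ is a vector space over
$\F_2$, and $P$ is a subspace of $A\times A$ invariant under
$(a,b)\mapsto(a,a+b)$. The coordinates of the elements of $P$ span $A$. Let
$U$ be the first projection of $P$, and let $W=\{b:(0,b)\in P\}$. By
invariance $U\sbs W$. Hence
$$
P=\{(a,b):a\in U,\ b+W=\theta(a)\}
$$
for a linear surjection $\theta:U\to A/W$. Take a basis $E_0$ of $\ker\theta$,
extend it by vectors $u_j$ to a basis of $U$, and then by a set $E_1$ to a
basis of $W$. Pick $b_j\in\theta(u_j)$. Then $A$ is the direct sum of the
planes $\langle u_j,b_j\rangle$ and the lines spanned by the elements of
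$E_0\cup E_1$. The space $P$ is spanned by the pairs $(u_j,b_j)$, $(0,u_j)$,
$(e,0)$ with $e\in E_0$, and $(0,e)$ with $e\in E_0\cup E_1$. Each of these
pairs has both coordinates in one summand. So the projections onto the
summands preserve $P$, and the dual decomposition of $D$ is realizable.
\end{proof}

\section{A group with the cohomology of a product}

\begin{thm}\label{example}
For every uncountable cardinal $\kappa$ there are compact groups $Q$ and $Q'$
of weight $\kappa$ such that:
\begin{enumerate}
\item both are quotients of $\SU(n)^\kappa\times\SU(N)^\kappa$ by closed
central subgroups, where the integers $n$ and $N$ do not depend on $\kappa$;
\item $Q'$ is a product of compact Lie groups;
\item the graded rings $H^*(Q,R)$ and $H^*(Q',R)$ are isomorphic for every
commutative ring $R$;
\item $Q$ is not homotopy dominated by any space from $\sR$, and in particular
is not Valdivia compact.
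\end{enumerate}
\end{thm}

By Corollary~\ref{one}, the number of different simple factors cannot be
lowered.

We begin with algebra. We encode a linear operator by four subspaces in the
standard way, and then encode the subspaces by subgroups of a bounded
$p$-group. Encodings of the latter kind go back to Birkhoff \cite{B}; see also
\cite{RS}.

Fix a prime $p$ and an uncountable cardinal $\kappa$, and put $q=p^{11}$.
There is an $\F_p[t]$-module $U$ of cardinality $\kappa$ which is not a direct
sum of countable modules. Indeed, as in the classical case of pure subgroups
of the $p$-adic integers, take a submodule $U_0$ of $\F_p[[t]]$ of cardinality
$\o_1$ which contains $1$ and contains $x$ whenever it contains $tx$. Then
$U_0/tU_0=\F_p$ and $\bigcap_k t^kU_0=0$, so $U_0$ is indecomposable. Let $U$
be the direct sum of $U_0$ and a free module of rank $\kappa$, and apply
Kaplansky's theorem.

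In the vector space $V=U\oplus U$ consider the subspaces
\begin{gather*}
W_0=U\oplus0,\qquad W_1=0\oplus U,\qquad W_2=\{(u,u):u\in U\},\\
W_3=\{(u,tu):u\in U\},\qquad W_4=V.
\end{gather*}
Let $F$ be a free Abelian group with $F/pF=V$. Put
$$
A=\bigoplus_{j=0}^4F/p^{2j+3}F,\qquad
\ell:F\to A,\quad \ell(u)=(p^{j+1}u)_{j=0}^4.
$$
Then $qA=0$. The subgroup $A[p]=\{a\in A:pa=0\}$ is the sum of the five groups
$p^{2j+2}F/p^{2j+3}F$, each of which we identify with $V$. Put
$$
W=W_0\oplus\dots\oplus W_4\sbs A[p],\qquad B=\ell(F)+A[p].
$$

\begin{prop}\label{alg}
The group $A$ has no decomposition into a direct sum of countable subgroups
whose projections map $W$ into $W$ and $B$ into $B$.
\end{prop}

\begin{proof}
Let $h$ be an endomorphism of $A$ preserving $W$ and $B$. It is given by a
matrix $(h_{jk})$ of endomorphisms of $F$, where $h_{jk}$ acts from the $k$th
summand to the $j$th and is divisible by $p^{2(j-k)}$ if $j>k$. The reduction
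$g_j$ of $h_{jj}$ modulo $p$ is the operator induced by $h$ on
\begin{equation}\label{ulm}
(A[p]\cap p^{2j+2}A)/(A[p]\cap p^{2j+3}A)=V.
\end{equation}
The image of $W\cap p^{2j+2}A$ in this quotient is $W_j$, so
$g_j(W_j)\sbs W_j$.

Let $u\in F$. Modulo $p^{j+2}F$, the $j$th coordinate of $h\ell(u)$ is
$p^{j+1}h_{jj}u$. On the other hand, $h\ell(u)\in\ell(u')+A[p]$ for some
$u'\in F$, so the same coordinate is $p^{j+1}u'$ modulo $p^{j+2}F$. Hence
$h_{jj}u\equiv u'\pmod{pF}$ for all $j$, and $g_0=\dots=g_4$. This operator
preserves $W_0,W_1,W_2$, so it has the form $\gamma\oplus\gamma$. It preserves
$W_3$, so $\gamma$ commutes with $t$.

A decomposition as in the statement would induce a decomposition of the space
\eqref{ulm} into countable subspaces. Its projections would have the form
$\gamma_\a\oplus\gamma_\a$ with $\gamma_\a$ linear over $\F_p[t]$. Then
$U=\bigoplus\gamma_\a(U)$ would be a direct sum of countable modules, contrary
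to its choice.
\end{proof}

Next we need a way to recover a subgroup of $A$ from a topology. Let $\mu_r$
be the group of complex $r$th roots of unity, and let $\zeta$ generate
$\mu_q$. The group $\mu_q$ acts by scalars on the unit sphere $Y_k$ of $\C^k$.
If $q$ divides $n$, we regard $\mu_q$ as a central subgroup of $\SU(n)$.

\begin{prop}\label{lens}
Let $m,k\ge1$ and $n=q^m$.
\begin{enumerate}
\item If $k\le m$, then for every integer $j$ there is a map $f:Y_k\to\SU(n)$
such that $f(\zeta y)=\zeta^jf(y)$.
\item If $k\ge12mq$, such a map exists only if $\zeta^j=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $K$-ring of the lens space $Y_k/\mu_q$ is
$$
\Z[\eta]/(\eta^q-1,\,(\eta-1)^k),
$$
where $\eta$ is the line bundle whose sections are the maps $s:Y_k\to\C$ with
$s(\zeta y)=\zeta s(y)$ \cite[Section 2.7]{At}. A map
$f:Y_k\to\mathrm U(n)$ with $f(\zeta y)=\zeta^jf(y)$ is the same as a unitary
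trivialization of the sum of $n$ copies of $\eta^j$.

(1) Put $x=\eta-1$. Since $(1+x)^q=1$, the element $qx$ is a multiple of
$x^2$. Hence $nx$ is a multiple of $x^{m+1}=0$. The sum of $n$ copies of
$\eta$ is thus stably trivial. It is trivial, because $2n$ exceeds the
dimension of the base. We get a map $f:Y_k\to\mathrm U(n)$ with
$f(\zeta y)=\zeta f(y)$. The function $\det f$ is $\mu_q$-invariant, so
dividing the first column by it gives such a map into $\SU(n)$. Take its $j$th
pointwise power.

(2) If $f$ exists, then $n(\eta^j-1)=0$. Substituting $\zeta$ for $\eta$, we
see that $(\zeta-1)^k$ divides $n(\zeta^j-1)$ in $\Z[\zeta]$. Let $v$ be the
valuation at the prime element $\zeta-1$. Then $v(p)=q-q/p$. If $\zeta^j\ne1$,
then $v(\zeta^j-1)\le q/p$, and so $k<11mq+q\le12mq$.
\end{proof}

Put $D=A^*$, and view the elements of $A$ as homomorphisms $D\to\mu_q$.
Suppose that elements $a_i$, $i\in I$, generate $A$, and that for each $i$ we
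are given $S_i\in\sT$ with a central subgroup identified with a group of roots
of unity containing $a_i(D)$. Then $d\mapsto(a_i(d))_{i\in I}$ embeds $D$ in
the center of $S=\prod S_i$, and $\f_i=a_i$. We say that the factor $S_i$ is
{\em attached} to $a_i$. Several factors may be attached to the same element.

\begin{prop}\label{detect}
Let $m\ge1$, $n=q^m$, $N=q^{12mq}$, and let $A'$ be a subgroup of $A$. Suppose
that a factor $\SU(n)$ is attached to each element of $A'$, and that all the
factors attached to elements outside $A'$ are $\SU(N)$. Then $a\in A$ is
realizable in $\SU(n)$ if and only if $a\in A'$. Consequently, the dual of
every realizable endomorphism of $D$ preserves $A'$.
\end{prop}

\begin{proof}
The elements of $A'$ are realized by coordinate projections. Let $a\notin A'$.
Choose $d\in D$ which annihilates $A'$ and satisfies $a(d)\ne1$. Put $k=12mq$.
There is a map $g:Y_k\to S$ with $g(\zeta y)=dg(y)$: take its $i$th coordinate
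to be constant if $a_i\in A'$, and use Proposition~\ref{lens}(1) for $\SU(N)$
otherwise. If $f:S\to\SU(n)$ realized $a$, we would have
$f(g(\zeta y))=a(d)f(g(y))$. This contradicts Proposition~\ref{lens}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Take $p=3$, $n=q$ and $N=q^{12q}$. Put $A'=\ell(F)+W$. If $p\ell(u)=0$, then
$u\in p^5F$, so only the last coordinate of $\ell(u)$ can be non-zero, and
$\ell(u)\in W$. Therefore
$$
A'\cap A[p]=W,\qquad A'+A[p]=B,\qquad A'\sbs pA.
$$
Write $A=\bigoplus_{e\in E}\langle e\rangle$ as a direct sum of non-zero
cyclic groups. Attach $\SU(N)$ to each $e\in E$ and $\SU(n)$ to each
$b\in A'$, so that $I$ is the disjoint union of $E$ and $A'$. Put
$$
Q=S/D,\qquad Q'=Q_E\times\SU(n)^{A'}.
$$
We have $Q_E=\prod_{e\in E}\SU(N)/e(D)$ and $|E|=|A'|=\kappa$. So both groups
have weight $\kappa$, and (1) and (2) hold.

By Proposition~\ref{detect}, the dual of a realizable endomorphism preserves
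$A'$, and hence also $W$ and $B$. By Proposition~\ref{alg}, $D$ has no
realizable decomposition. Proposition~\ref{nec} yields (4).

It remains to prove (3). Let $b\in A'$, and let $E_b\sbs E$ be its finite
support. Then $b=pa$ for some $a\in\langle E_b\rangle$. The characters $a$ and
$b$ define line bundles $\lambda_a$ and $\lambda_b=\lambda_a^{\otimes p}$ over
the Lie group $Q_{E_b}$, and the class $z=c_1(\lambda_a)$ satisfies $qz=0$.
The projection $Q_{E_b\sqcup\{b\}}\to Q_{E_b}$ is a principal
$\SU(q)$-bundle. Its associated vector bundle is the sum of $q$ copies of
$\lambda_b$, so its Chern classes are
$$
c_k=\binom qk p^kz^k\qquad(1\le k\le q).
$$
They vanish, because $q$ divides $k\binom qk$ and therefore divides
$p^k\binom qk$. The standard generators of the exterior algebra
$H^*(\SU(q),\Z)$ transgress to $c_2,\dots,c_q$. Hence they extend to classes
$$
x_{b,k}\in H^{2k-1}(Q_{E_b\sqcup\{b\}},\Z),\qquad 2\le k\le q.
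$$
The space $Q_{E_b\sqcup\{b\}}$ has a covering of odd degree by a product of
special unitary groups, whose cohomology is torsion-free. By transfer, its own
cohomology has no $2$-torsion. Since $x_{b,k}$ has odd degree, it follows that
$x_{b,k}^2=0$.

Now let $\Phi\sbs A'$ be finite, and let $J\sbs E$ be a finite set containing
$E_b$ for all $b\in\Phi$. Then $Q_{J\sqcup\Phi}\to Q_J$ is a bundle with fiber
$\SU(q)^\Phi$. The square-free monomials in the pullbacks of the classes
$x_{b,k}$, $b\in\Phi$, restrict to a basis of the cohomology of the fiber. By
the Leray--Hirsch theorem, $H^*(Q_{J\sqcup\Phi},R)$ is, as a graded ring, the
tensor product of $H^*(Q_J,R)$ and the exterior algebra on these classes. The
isomorphisms are compatible with enlarging $J$ and $\Phi$. In the limit we get
$$
H^*(Q,R)\cong H^*(Q_E,R)\otimes_\Z H^*(\SU(q)^{A'},\Z)\cong H^*(Q',R).
\qedhere
$$
\end{proof}

\section{Equivariant maps between simple groups}

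Let $p$ be any prime, and suppose that $\mu_p$ is embedded in the centers of
$T_1,T_2\in\sT$. Take $q$, $A$, $W$, $B$ and $D$ as in Section~3, with
$\kappa=\o_1$. For $m\ge1$ let $\Gamma_m=S/D$ be the group obtained by
attaching
\begin{itemize}
\item $T_2$ to each element of $W$;
\item $T_1$ to each element of $A[p]$;
\item $\SU(q^m)$ to each element of $B$;
\item $\SU(q^{12mq})$ to each element of $A$.
\end{itemize}
These are explicitly given compact connected groups of weight $\o_1$.

\begin{thm}\label{hard}
If there is a $\mu_p$-equivariant map $T_1\to T_2$, then all the groups
$\Gamma_m$ are Valdivia compact. Otherwise only finitely many of them are.
\end{thm}

We use Miller's theorem \cite{M}: if $C$ is a finite group and $T$ is a
connected finite complex, then the space $\Map_*(BC,T)$ of pointed maps is
weakly contractible. The next proposition is a finite-dimensional form of its
well-known combination with Zabrodsky's lemma. Let $\mu_q$ act on $T_1$ and
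$T_2$ through the homomorphism $c\mapsto c^{q/p}$ onto $\mu_p$.

\begin{prop}\label{miller}
For all sufficiently large $m$, the existence of a $\mu_q$-equivariant map
$T_1\times Y_m\to T_2$ implies the existence of a $\mu_p$-equivariant map
$T_1\to T_2$.
\end{prop}

\begin{proof}
Let $C=\mu_{q/p}$. The lens space $Y_m/C$ is the $(2m-1)$-skeleton of $BC$ in
the usual cell structure. The group $\mu_q/C=\mu_p$ acts on the space
$X_m=\Map(Y_m/C,T_2)$ by $(cf)(y)=c^{q/p}f(c^{-1}y)$. A $\mu_q$-equivariant
map $T_1\times Y_m\to T_2$ is the same as a $\mu_p$-equivariant map
$T_1\to X_m$. The constants form an invariant copy of $T_2$ in $X_m$. The
restriction maps $X_{m'}\to X_m$, $m'>m$, are equivariant and fix $T_2$. Since
$T_2$ is a group, $X_m$ is homeomorphic to $T_2\times\Map_*(Y_m/C,T_2)$,
compatibly with restrictions, and the constants correspond to
$T_2\times\{1\}$.

For $j\ge0$ consider the groups $\Pi_j(m)=\pi_j\Map_*(Y_m/C,T_2)$. The
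homomorphism $\Pi_j(m+1)\to\Pi_j(m)$ factors through the analogous group for
the $2m$-skeleton of $BC$. That group is finite by obstruction theory, since
the reduced integral homology of the $2m$-skeleton is finite. By Milnor's
exact sequence, $\varprojlim_m\Pi_j(m)$ is a quotient of
$\pi_j\Map_*(BC,T_2)$, which is trivial by Miller's theorem. It follows that
for all $j$ and $m$ the homomorphism $\Pi_j(m')\to\Pi_j(m)$ is trivial for
large $m'$.

Let $r=\dim T_1$. Choose $m_0>m_1>\dots>m_{r+1}$ so that
$\Pi_j(m_j)\to\Pi_j(m_{j+1})$ is trivial for $0\le j\le r$. Then any map of a
$j$-disk into $X_{m_j}$ which sends the boundary into $T_2$ becomes, in
$X_{m_{j+1}}$, homotopic relative to the boundary to a map into $T_2$.

If $m\ge m_0$, an equivariant map $T_1\to X_m$ gives one into $X_{m_0}$. Give
$T_1$ the structure of a finite free $\mu_p$-complex. Suppose that an
equivariant map $T_1\to X_{m_j}$ sends the $(j-1)$-skeleton into $T_2$. Pass
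to $X_{m_{j+1}}$, deform the map into $T_2$ on one $j$-cell from each orbit,
and extend the homotopy equivariantly. The new map sends the $j$-skeleton into
$T_2$. After $r+1$ steps we have an equivariant map $T_1\to T_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Suppose that an equivariant map $T_1\to T_2$ exists. Then every element of
$A[p]$ is realizable in $T_2$ as well as in $T_1$. A basis of $F$ splits $A$
into a direct sum of copies of the finite group $\bigoplus_j\Z/p^{2j+3}\Z$.
The projections of this decomposition preserve $B$ and $A[p]$, and they send
$W$ into $A[p]$. So they take each $a_i$ to an element realizable in $S_i$.
The dual decomposition of $D$ is therefore realizable, and $\Gamma_m$ is
Valdivia compact by Theorem~\ref{main}.

Suppose that there is no equivariant map, and let $m$ be as in
Proposition~\ref{miller}. We claim that $a\in A[p]$ is realizable in $T_2$ if
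and only if $a\in W$. The elements of $W$ are realized by coordinate
projections. If $a\notin W$, choose $d\in D$ which annihilates $W$ and
satisfies $a(d)=\zeta^{q/p}$. There is a map $g:T_1\times Y_m\to S$ such that
$$
g(\zeta^{q/p}x,\zeta y)=dg(x,y).
$$
Namely, its coordinates in the factors $T_2$ are constant, those in the
factors $T_1$ are suitable powers of $x$, and the remaining ones are the
functions of $y$ given by Proposition~\ref{lens}(1). The composition of $g$
with a map realizing $a$ in $T_2$ would be $\mu_q$-equivariant, which
Proposition~\ref{miller} forbids. This proves the claim.

It follows that the dual of every realizable endomorphism of $D$ preserves
$W$. It also preserves $B$, by Proposition~\ref{detect} with $A'=B$. By
Proposition~\ref{alg}, $D$ has no realizable decomposition, and by
Theorem~\ref{main} the group $\Gamma_m$ is not Valdivia compact.
\end{proof}

\end{document}
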